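\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\toM}{\overset{{\rm M_1}}{\Rightarrow}}
\newcommand{\toJ}{\overset{{\rm J_1}}{\Rightarrow}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Functional limits for the maxima of perturbed random walks in triangular arrays and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For each $n$, let $(\xi_{n,k},\eta_{n,k})_{k\geq 1}$ be i.i.d.\ random vectors. We find all nonconstant limits on the Skorokhod space of $\max_{0\leq k\leq [n\cdot]}(\xi_{n,1}+\ldots+\xi_{n,k}+\eta_{n,k+1})$, with no assumption on the distributions. We also give a necessary and sufficient condition for the $M_1$-convergence to hold in the $J_1$-topology. This extends and sharpens a theorem of Iksanov, Pilipenko and Samoilenko (2017). We then ask whether convergence of the maxima forces convergence of the L\'evy characteristics of the array. Apart from nonincreasing L\'evy limits, it does if the positive jumps of the limit have a finite moment $e^{\theta x}$, or if the negative jumps which carry a large perturbation have a finite moment $e^{\theta\sqrt{|x|}}$. In general it does not, and the exponents $1$ and $1/2$ are both optimal. The results carry over to divergent perpetuities with positive entries.
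\end{abstract}

\noindent Key words: domain of attraction; $J_1$-topology; $M_1$-topology; perpetuity; perturbed random walk; triangular array

\section{Introduction and results}

For each $n\in\mn$, let $(\xi_{n,k},\eta_{n,k})_{k\in\mn}$ be independent copies of an $\mr^2$-valued random vector $(\xi_n,\eta_n)$, whose components may depend on each other in any way. Put $S_{n,0}:=0$ and $S_{n,k}:=\xi_{n,1}+\ldots+\xi_{n,k}$. Our object is the running maximum of the {\it perturbed random walk} in the $n$th row,
\[
M_n(t):=\max_{0\leq k\leq [nt]}(S_{n,k}+\eta_{n,k+1}),\quad t\geq 0.
\]
Background on perturbed random walks is collected in \cite{Iks}. We regard $M_n$ as a random element of the Skorokhod space $D=D[0,\infty)$ and denote by $\toJ$ and $\toM$ weak convergence in the $J_1$- and $M_1$-topologies, see \cite{Bil,JS,Whitt}.

Earlier work deals with $(\xi_n,\eta_n)=(\xi,\eta)/a(n)$ for a fixed vector $(\xi,\eta)$. Walks attracted to a Brownian motion were treated in \cite{IP,Wang}, and walks obeying a law of large numbers in \cite{Iks,IK}. Our starting point is Theorem 1.1 of Iksanov, Pilipenko and Samoilenko \cite{IPS}. There $\xi$ is attracted without centering to an $\alpha$-stable law with $\alpha<2$, the tails of $\eta^+$ and $|\xi|$ are asymptotically proportional, and $n\mmp\{(\xi,\eta^+)/a(n)\in\cdot\}$ converges vaguely to a measure $\nu_0$. The conclusion is that $M_n$ converges in the $M_1$-topology, and also in the $J_1$-topology if $\nu_0\{0<y<x\}=0$. Remark 1.5 in \cite{IPS} points out that such sufficient conditions can be adapted to arrays. Limits of the same shape appear for suprema of sums of dependent heavy-tailed variables in \cite{BPS}. A limit theory for arrays in the commutative setting, where a sum of nonnegative terms and a maximum are recorded separately, is developed in \cite{HS}.

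We are mainly concerned with the converse questions: which limits can occur, and which arrays lead to a given limit?

Put $E:=\{(x,y)\in[-\infty,\infty)\times[0,\infty):x\leq y\}$ and $\chi(x):=(x\vee(-1))\wedge 1$. By a {\it triplet} we mean $\cc=(b,\sigma^2,\nu)$, where $b\in\mr$, $\sigma\geq 0$ and $\nu$ is a measure on $E\setminus\{(0,0)\}$ such that $\int\chi^2(x)\dd\nu<\infty$ and $\nu\{y>\varepsilon\}<\infty$ for all $\varepsilon>0$. Let $(t_k,x_k,y_k)$ be the atoms of a Poisson random measure on $[0,\infty)\times E$ with mean measure ${\rm d}t\times\nu$, and let $B$ be an independent standard Brownian motion. Define
\begin{align*}
X(t)&:=bt+\sigma B(t)+\lim_{\varepsilon\to0+}\Big(\sum_{t_k\leq t,\,|x_k|>\varepsilon}x_k-t\int_{\{|x|>\varepsilon\}}\chi(x)\dd\nu\Big),\\
M^\cc(t)&:=\sup_{0\leq s\leq t}X(s)\vee\sup_{t_k\leq t}(X(t_k-)+y_k),
\end{align*}
with $\sup\emptyset=0$. Thus $X$ is a L\'evy process which is sent to $-\infty$ at rate $\nu\{x=-\infty\}$.

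Set $\zeta_n:=\max(0,\xi_n,\eta_n)$. We say that the array is {\it attracted to} $\cc$ if $\eta_n\to0$ in probability and
\begin{equation}\label{attr}
n\me\chi(\xi_n)\to b,\quad n\me\chi^2(\xi_n)\to\sigma^2+\int\chi^2(x)\dd\nu,\quad n\me g(\xi_n,\zeta_n)\to\int g\dd\nu
\end{equation}
for every bounded continuous $g$ on $E$ which vanishes near the origin.

\begin{thm}\label{main}
(a) If the array is attracted to $\cc$, then $M_n\toM M^\cc$. Every triplet attracts some array.

\noindent (b) Let $Y$ be a random element of $D$ whose paths are not a.s.\ constant. Then $M_n\toM Y$ if, and only if, $Y(0)$ is a.s.\ equal to a number $y_0$ and every subsequence of $(\xi_n,\eta_n-y_0)$ has a further subsequence attracted to a triplet $\cc$ such that $M^\cc$ has the law of $Y-y_0$.

\noindent (c) The convergence in (a), or in (b) with $y_0=0$, holds in the $J_1$-topology if, and only if,
\begin{equation}\label{J1}
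\lim_{n\to\infty}n\mmp\{\varepsilon<\eta_n<\xi_n-\varepsilon\}=0\quad\text{for all }\varepsilon>0.
\end{equation}
\end{thm}

One would like to dispense with subsequences in part (b) and assert that $M_n\toM M^\cc$ is equivalent to attraction to $\cc$. This amounts to asking whether the law of $M^\cc$ determines $\cc$. The difficulty is that the negative jumps of $X$ are never seen in the path of $M^\cc$. The next two theorems are the core of the paper.

\begin{thm}\label{unique}
Let $\cc$ satisfy at least one of the following conditions, for some positive constants $N$, $c$, $\alpha$, $\theta$:
\begin{itemize}
\item[(A)] $\nu\{y>r\}=cr^{-\alpha}$ for all $r\geq N$;
\item[(B)] $\mmp\{X(1)>0\}>0$ and $\int_{\{x>N\}}e^{\theta x}\dd\nu<\infty$;
\item[(C)] $\mmp\{X(1)>0\}>0$ and $\int_{\{-\infty<x<0,\ y>N\}}e^{\theta\sqrt{|x|}}\dd\nu<\infty$.
\end{itemize}
Then $\cc$ is the only triplet which produces the law of $M^\cc$. Consequently, $M_n\toM M^\cc$ if, and only if, the array is attracted to $\cc$; and $M_n\toJ M^\cc$ if, and only if, \eqref{J1} holds in addition.
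\end{thm}

Some hypothesis is needed, and the exponents $1$ in (B) and $1/2$ in (C) cannot be lowered, even if the two weakened conditions are imposed together.

\begin{thm}\label{counter}
For each $\beta\in(0,1)$ there are probability measures $\nu$ and $\nu'$ on $E\cap\mr^2$ with the following properties. Their first marginals are different and are not bounded from above,
\begin{equation}\label{mom}
\int\exp\big(y^\beta+(x^-)^{\beta/2}\big)\dd(\nu+\nu')<\infty,
\end{equation}
and the compound Poisson triplets $(\int\chi(x)\dd\nu,0,\nu)$ and $(\int\chi(x)\dd\nu',0,\nu')$ produce the same law of the maximum process. In particular, there is an array for which $M_n$ converges to this process in the $J_1$-topology, whereas $S_{n,n}$ has no limit distribution.
\end{thm}

Several comments are in order.

\begin{rem}
Under the assumptions of Theorem 1.1 in \cite{IPS} the array is attracted to a triplet in which $X$ is stable and $\nu$ is the image of $\nu_0$ under $(x,y)\mapsto(x,x\vee y)$. Condition \eqref{J1} becomes $\nu_0\{0<y<x\}=0$. Hence Theorem \ref{main} contains that result and shows that its $J_1$-condition is necessary. Further, (A) holds by homogeneity of $\nu$, so Theorem \ref{unique} gives the entire domain of attraction of every limit found there. What matters is the tail behavior of $(\xi,\xi^+\vee\eta)$ rather than that of $(\xi,\eta^+)$.
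\end{rem}

\begin{rem}
The integral in (C) vanishes if $\nu\{x<0,y>0\}=0$. This is so for every triplet that arises from independent $\xi_n$ and $\eta_n$, or from $\eta_n=r\xi_n$ with $r\geq0$. No tail condition is then required. The assumption $\mmp\{X(1)>0\}>0$ cannot be omitted from (B) or (C): all compound Poisson triplets with $\nu=\delta_{(x,1)}$, $x\leq-1$, produce the same maximum process. For triplets outside (A)--(C), Theorem \ref{main}(b) remains an exact criterion, but we have no explicit description of the triplets which share a given law of $M^\cc$.
\end{rem}

\begin{rem}
If $y=x^+$ $\nu$-a.e., then $M^\cc$ is the running supremum of $X$, and the uniqueness in Theorem \ref{unique} is known. It was proved by Kwa\'snicki \cite{Kw}, who needs only the one-dimensional distributions, in answer to a question of Chaumont and Doney \cite{CD} that goes back to a conjecture of Vigon. We share with \cite{Kw} the idea of continuing a Laplace transform across the imaginary axis. The convolution structure used there is lost in the presence of perturbations. We replace it with Perron--Frobenius theory and a trace formula for commutators in the spirit of Helton and Howe \cite{HH}. The exponent $1/2$ comes from Hardy's condition in the Stieltjes moment problem \cite{Hardy}.
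\end{rem}

As in \cite{IPS}, the results transfer to perpetuities. When $(\xi_n,\eta_n)=(\xi,\eta)/a(n)$, the sum below is a partial sum of the perpetuity generated by $(e^\xi,e^\eta)$.

\begin{thm}\label{perp}
If $a(n)/\log n\to\infty$, then Theorems \ref{main}, \ref{unique} and \ref{counter} remain true when $M_n$ is replaced with $a(n)^{-1}\log\sum_{k=0}^{[n\cdot]}\exp\big(a(n)(S_{n,k}+\eta_{n,k+1})\big)$.
\end{thm}

\section{Proof of Theorem \ref{main}}

We use two standard criteria. For nondecreasing processes $Y_n$, the relation $Y_n\toM Y$ is equivalent to convergence of finite-dimensional distributions on the set consisting of $0$ and the a.s.\ continuity points of $Y$ (see Corollary 12.5.1 in \cite{Whitt}). Given this convergence, $Y_n\toJ Y$ is equivalent to
\begin{equation}\label{modulus}
\lim_{\delta\to0+}\limsup_{n\to\infty}\mmp\{w_T(Y_n,\delta)>\varepsilon\}=0\quad\text{for all }T,\varepsilon>0.
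\end{equation}
Here $w_T(u,\delta)$ is the supremum of $|u(t)-u(t')|\wedge|u(t'')-u(t)|$ over $0\leq t'\leq t\leq t''\leq(t'+\delta)\wedge T$, see Theorems 15.3 and 15.4 in \cite{Bil}.

Put $\zeta_{n,k}:=\max(0,\xi_{n,k},\eta_{n,k})$ and, with $\max\emptyset=0$,
\[
\widehat M_n(t):=\max_{1\leq k\leq[nt]}(S_{n,k-1}+\zeta_{n,k}),\qquad M_n^+(t):=M_n(t)\vee\max_{0\leq k\leq[nt]}S_{n,k}.
\]
For integer $k\geq0$,
\begin{equation}\label{interlace}
M_n^+(\tfrac kn)=\widehat M_n(\tfrac kn)\vee(S_{n,k}+\eta_{n,k+1}),\qquad \widehat M_n(\tfrac{k+1}n)=M_n^+(\tfrac kn)\vee S_{n,k+1}.
\end{equation}

\begin{lemma}\label{hat}
Condition \eqref{attr} implies $\widehat M_n\toJ M^\cc$.
\end{lemma}
\begin{proof}
For $R\geq1$, let a superscript $R$ indicate that $\xi_{n,k}$ and $x_k$ are replaced with $\xi_{n,k}\vee(-R)$ and $x_k\vee(-R)$. Fix $\varepsilon>0$ and consider the vectors $(\xi_n\vee(-R),(\zeta_n-\varepsilon)^+)$. By \eqref{attr}, their laws multiplied by $n$ converge away from the origin, and their truncated first and second moments multiplied by $n$ converge as well. The functional limit theorem for triangular arrays (Chapter VII in \cite{JS}) gives
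\[
\Big(S^R_{n,[n\cdot]},\sum_{k\leq[n\cdot]}(\zeta_{n,k}-\varepsilon)^+\Big)~\Rightarrow~\Big(X^R,\sum_{t_k\leq\cdot}(y_k-\varepsilon)^+\Big)
\]
in the $J_1$-topology for $\mr^2$-valued functions. The map
\[
(u,v)\mapsto\sup_{s\leq\cdot}\big[u(s)\vee(u(s-)+v(s)-v(s-))\big]
\]
commutes with time changes and is Lipschitz in the uniform norm on each $[0,T]$. Hence it is $J_1$-continuous. Applied to the two sides above, it gives $\widehat M_n^R$ and $M^{\cc,R}$ up to a uniform error $\varepsilon$. Letting $\varepsilon\to0$ we obtain $\widehat M_n^R\toJ M^{\cc,R}$ by Theorem 4.2 in \cite{Bil}.

The processes $\widehat M_n$ and $\widehat M_n^R$ can differ only if, after the first step smaller than $-R$, the restarted truncated maximum exceeds $R$. By the strong Markov property they differ on $[0,T]$ with probability at most $\mmp\{\widehat M_n^1(T)>R\}$. This tends to $0$ as $R\to\infty$, uniformly in $n$. The same argument applies to the limit processes, and another use of Theorem 4.2 in \cite{Bil} finishes the proof.
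\end{proof}

\begin{lemma}\label{plus}
If $\eta_n\to0$ in probability and the variables $\max_{k\leq nT}S_{n,k}$ are tight, then $\sup_{t\leq T}|M_n^+(t)-M_n(t)|\to0$ in probability.
\end{lemma}
\begin{proof}
Let $\kappa_l:=\inf\{k\geq0:S_{n,k}\geq l\varepsilon\}$ for $l=0,\ldots,L$. Outside an event of probability at most
\[
\mmp\{\max_{k\leq nT}S_{n,k}\geq L\varepsilon\}+(L+1)\mmp\{\eta_n<-\varepsilon\},
\]
the walk stays below $L\varepsilon$ up to time $nT$, and $\eta_{n,\kappa_l+1}\geq-\varepsilon$ whenever $\kappa_l<\infty$. Then $M_n(t)\geq\max_{k\leq nt}S_{n,k}-2\varepsilon$ for all $t\leq T$. Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

We shall also need the events
\[
\Omega_{n,k}(r):=\{\widehat M_n(k/n)\leq r,\ \min_{j\leq k}S_{n,j}\geq-r\}.
\]
Suppose that
\begin{equation}\label{bounded}
\sup_n\big(n|\me\chi(\xi_n)|+n\me\chi^2(\xi_n)\big)<\infty
\end{equation}
and that $\lim_{\delta\to0+}\limsup_n\mmp\{\widehat M_n(\delta)>r\}=0$ for all $r>0$. Since $n\mmp\{|\xi_n|>1\}$ is bounded, Kolmogorov's inequality gives $\mmp\{\max_{k\leq n\delta}|S_{n,k}|>r\}\leq C_r\delta$. Hence for each $r>0$ there is $\delta=\delta(r)>0$ such that
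\begin{equation}\label{quiet}
\mmp(\Omega_{n,[n\delta]}(r))\geq1/2\quad\text{for large }n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
{\sc Proof of (a)}. By \eqref{interlace}, $\widehat M_n(t)\leq M_n^+(t)\leq\widehat M_n(t+1/n)$. The process $M^\cc$ has no fixed discontinuities. Lemmas \ref{hat} and \ref{plus} therefore show that the finite-dimensional distributions of $M_n$ converge to those of $M^\cc$.

Given $\cc$, put $E_n:=\{|x|\vee y>\varepsilon_n\}$, where $\varepsilon_n\to0$ so slowly that $\nu(E_n)\leq n^{1/3}$ for large $n$. With probability $\nu(E_n)/n$ draw $(x,y)$ from the normalized restriction of $\nu$ to $E_n$ and set $(\xi_n,\eta_n):=(x\vee(-n),y)$. Otherwise set $\eta_n:=0$ and $\xi_n:=\pm\sigma n^{-1/2}+n^{-1}(b-\int_{E_n}\chi(x)\dd\nu)$ with a fair random sign. This array is attracted to $\cc$.

\smallskip
\noindent{\sc Proof of (b)}. Sufficiency follows from (a). Assume that $M_n\toM Y$. Then $\eta_{n,1}=M_n(0)$ and $M_n(t)$ are tight. Stopping the walk when it first exceeds $2R$ gives
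\begin{equation}\label{up}
\mmp\{\max_{k\leq nt}S_{n,k}>2R\}\leq\mmp\{\eta_n<-R\}+\mmp\{M_n(t)>R\}.
\end{equation}
Choose a.s.\ continuity points $0<s<t$ of $Y$ with $3p:=\mmp\{Y(t)>Y(s)\}>0$. Suppose that the walk falls below $-2R$ by time $ns$ and that $M_n(t)>M_n(s)$. Then either $\eta_{n,1}<-R$, or the maximum restarted at the first such time exceeds $R$ by time $t$. The probability of this event is thus also bounded by the right-hand side of \eqref{up}. Consequently, for some $R$ and all large $n$,
\[
\mmp\{\max_{k\leq ns}|S_{n,k}|\leq2R\}\geq p.
\]
It follows that $n\mmp\{|\xi_n|>4R\}$ is bounded. Let $\xi_n'$ have the law of $\xi_n$ given $|\xi_n|\leq4R$. A sum of $[ns]$ independent copies of $\xi_n'$ lies in $[-2R,2R]$ with probability at least $p$. By Lindeberg's central limit theorem $n{\rm Var}\,\xi_n'$ must be bounded, and then $n\me\xi_n'$ is bounded by Chebyshev's inequality. Since $|\chi(x)-x|\leq x^2$, this proves \eqref{bounded}.

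In particular, $\xi_n\to0$ in probability. By right-continuity of $Y$ at $0$,
\[
(\xi_{n,1}+\eta_{n,2}-\eta_{n,1})^+=M_n(1/n)-M_n(0)\to0
\]
in probability. Hence an independent copy of $Y(0)$ a.s.\ does not exceed $Y(0)$, so that $Y(0)$ is a constant. After subtracting it we may assume that $\eta_n\to0$ in probability.

By \eqref{up}, Lemma \ref{plus} applies. As $\widehat M_n\leq M_n^+$, the variables $\widehat M_n(\delta)$ are tight and \eqref{quiet} holds. The events $\Omega_{n,k-1}(r)\cap\{\zeta_{n,k}>2r\}$, $1\leq k\leq n\delta$, are disjoint, because the $k$th one implies $\widehat M_n(k/n)>r$. Thus
\[
[n\delta]\,\mmp\{\zeta_n>2r\}\,\mmp(\Omega_{n,[n\delta]}(r))\leq\mmp\{\widehat M_n(\delta)>r\}.
\]
Taking $\delta=\delta(r)$ shows that $n\mmp\{\zeta_n>2r\}$ is bounded for each $r>0$. Taking $\delta=\delta(1)$ shows that its upper limit tends to $0$ as $r\to\infty$. The sets $\{y\leq r\}$ are compact in $E$. Together with \eqref{bounded}, this shows that the measures $n\mmp\{(\xi_n,\zeta_n)\in\cdot\}$ are bounded and tight outside each neighborhood of the origin. By a diagonal argument every subsequence has a further subsequence satisfying \eqref{attr}; Fatou's lemma ensures that $\int\chi^2(x)\dd\nu<\infty$ and $\sigma^2\geq0$. By (a), the corresponding $M^\cc$ has the law of $Y$.

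\smallskip
\noindent{\sc Proof of (c)}. Passing to subsequences, we may assume that the array is attracted to a triplet. By Lemma \ref{plus} we may work with $M_n^+$. Fix $\varepsilon>0$ and call $k$ {\it bad} if $\varepsilon<\eta_{n,k}<\xi_{n,k}-\varepsilon$.

If $k+1$ is not bad, then by \eqref{interlace} $M_n^+(k/n)$ is within $\varepsilon$ of $\widehat M_n(k/n)$ or of $\widehat M_n((k+1)/n)$. Under \eqref{J1}, with probability tending to one no $k\leq nT+1$ is bad, and then
\[
w_T(M_n^+,\delta)\leq w_{T+1}(\widehat M_n,\delta+2/n)+2\varepsilon.
\]
Lemma \ref{hat} now gives \eqref{modulus} for $M_n^+$.

Conversely, suppose that the probability of being bad is at least $c/n$ for some $c>0$ and infinitely many $n$. Put $\delta:=\delta(\varepsilon/3)$. The events $\Omega_{n,k-1}(\varepsilon/3)\cap\{k\text{ is bad}\}$, $2\leq k\leq n\delta$, are disjoint. By \eqref{quiet}, their union has probability at least $c\delta/4$ for infinitely many $n$. On the $k$th event,
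\[
M_n^+(\tfrac{k-2}n)\leq\tfrac\varepsilon3,\qquad M_n^+(\tfrac{k-1}n)=S_{n,k-1}+\eta_{n,k}>\tfrac{2\varepsilon}3,\qquad M_n^+(\tfrac kn)>M_n^+(\tfrac{k-1}n)+\varepsilon.
\]
Thus $w_\delta(M_n^+,2/n)>\varepsilon/3$, and \eqref{modulus} fails.
\end{proof}

\section{Proof of Theorem \ref{unique}}

In view of Theorem \ref{main}, only uniqueness has to be proved. Write $M:=M^\cc$ and $W:=M-X$. We shall attach to the law of $M$ a closed subspace $K$ of $L^2(0,\infty)$, show that uniqueness holds if $K$ is the whole space, and verify the latter under each of (A), (B) and (C).

\begin{lemma}\label{small}
Let $g$ be a bounded function on $E$ which vanishes for $y\leq\varepsilon$, for some $\varepsilon>0$, and whose restrictions to $\{x>-\infty\}$ and $\{x=-\infty\}$ are continuous. Then $t^{-1}\me g(X(t),M(t))\to\int g\dd\nu$ as $t\to0+$.
\end{lemma}
\begin{proof}
Call an atom large if $|x_k|\vee y_k>\delta:=\varepsilon/4$. Deleting from $X$ the jumps which belong to large atoms leaves a L\'evy process $X_\delta$ with jumps bounded by $\delta$. By the strong Markov property and Doob's inequality,
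\[
\mmp\{\sup_{s\leq t}X_\delta(s)>3\delta\}\leq\big(\mmp\{\sup_{s\leq t}X_\delta(s)>\delta\}\big)^2=O(t^2).
\]
If there is no large atom by time $t$, then $M(t)\leq\sup_{s\leq t}X_\delta(s)+\delta$. This case therefore contributes $O(t^2)$, as does the case of two or more large atoms. Exactly one large atom occurs with probability asymptotic to $t\nu\{|x|\vee y>\delta\}$. Given this event and the mark $(x,y)$ of the atom, $(X(t),M(t))\to(x,y)$ in probability, and $X(t)=-\infty$ exactly when $x=-\infty$.
\end{proof}

Let $L^2$ be the complex space $L^2(0,\infty)$, with norm $\|\cdot\|$. Functions on $[0,\infty)$ are extended by zero to negative arguments and to $+\infty$. For $a,r\geq0$ put $U_ah(r):=h(r-a)$, so that $U_a^\ast h(r)=h(r+a)$, and put $U_\infty^\ast:=0$. Define contractions $Q_t$ of $L^2$ by
\[
Q_th(r):=\me[h(r-X(t));M(t)\leq r],\quad\text{that is,}\quad Q_t=\me\,U_{M(t)}U^\ast_{W(t)}.
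\]
For a bounded measurable $G:D\to\mr$ with $G(0)=0$ put
\[
h_G(r):=\me G\big((M(\cdot)-r)^+\big),\quad r\geq0.
\]
Let $K$ be the closed linear span of those $h_G$ which belong to $L^2$. It is closed under complex conjugation, so $m\in K^\perp$ means that $\int mh=0$ for all $h\in K$.

\begin{lemma}\label{K}
The space $K$ is invariant under all $U_a^\ast$ and $Q_t$. If $K=L^2$, then the law of $M$ determines $\cc$.
\end{lemma}
\begin{proof}
We have $M(t+\cdot)=M(t)\vee(X(t)+\widetilde M(\cdot))$, where $\widetilde M$ is a copy of $M$ independent of $(X(t),M(t))$. Hence $U_a^\ast h_G=h_{G_1}$ and $Q_th_G=h_{G_2}$ pointwise, where
\[
G_1(u):=G((u-a)^+),\qquad G_2(u):=\1_{\{u(t)=0\}}G(u(t+\cdot)).
\]
This proves invariance, and shows that $Q_th_G$ depends on $\cc$ only through the law of $M$.

Let $(X',M')$ correspond to a triplet $\cc'$, and let $M'$ have the law of $M$. For $t,r>0$ consider the finite signed measure
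\[
\mu:=\mmp\{r-X(t)\in\cdot,\,M(t)\leq r\}-\mmp\{r-X'(t)\in\cdot,\,M'(t)\leq r\}
\]
on $[0,\infty)$. It annihilates all $h_G$, hence all $U_a^\ast h_G$. Thus $\mu\ast\1_{[0,1]}\in K^\perp$. If $K=L^2$, Fourier transforms give $\mu=0$. It follows that $(X(t),M(t))$ and $(X'(t),M'(t))$ have the same law for each $t$. The law of $X$ determines $b$, $\sigma^2$ and the first marginal of $\nu$ off zero, and Lemma \ref{small} determines $\nu$ on $\{y>0\}$. Hence $\cc'=\cc$.
\end{proof}

Put $\widehat m(z):=\int_0^\infty e^{-zr}m(r)\dd r$ and $I_g(z):=\int_0^\infty e^{zr}g(r)\dd r$. If $m\in K^\perp$ and $g\in K$, then $\int m(r+a)g(r)\dd r=0$ for $a\leq0$. By Fubini's theorem,
\begin{equation}\label{cont}
\widehat m(z)I_g(z)=J_g(z):=\int_0^\infty e^{-za}\Big(\int_0^\infty m(r+a)g(r)\dd r\Big)\dd a
\end{equation}
whenever both integrals on the left converge absolutely. The function $J_g$ is analytic for ${\rm Re}\,z>0$, and $|J_g(z)|\leq\|m\|\,\|g\|/{\rm Re}\,z$.

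The following classical results will be used.
\begin{itemize}
\item {\it Landau's theorem} (Chapter II in \cite{Widder}). If $g\geq0$ and $I_g$ has a finite abscissa of convergence, then this real point is a singularity of $I_g$.
\item {\it Lidskii's theorem} (Chapter 3 in \cite{Simon}). The trace of a trace class operator is the sum of its eigenvalues. As a consequence, $\tr A_1A_2=\tr A_2A_1$ for bounded $A_1$, $A_2$ whenever both products are of trace class.
\item {\it The Krein--Rutman theorem} \cite{KR}. A compact positivity preserving operator on $L^2$ with spectral radius $\varrho>0$ has a nonnegative eigenfunction with eigenvalue $\varrho$.
\item {\it The Beurling--Lax theorem} \cite{Lax}. A nonzero closed subspace of $L^2$ which is invariant under all $U_a$ equals $ZL^2$, where $Z:L^2\to L^2$ is the restriction of a unitary Fourier multiplier $\widetilde Z$ on $L^2(\mr)$.
\end{itemize}
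Also, an operator on $L^2(\mr)$ with a smooth compactly supported kernel is of trace class, and the trace of its compression to an interval is the integral of the kernel over the corresponding part of the diagonal.

Let $f\geq0$ be a smooth function with compact support in $(0,a_0)$. Writing $[A_1,A_2]:=A_1A_2-A_2A_1$, put
\[
F:=\int f(a)U_a^\ast\dd a,\qquad C_{y,w}:=[F,U_yU_w^\ast].
\]
Explicitly,
\begin{equation}\label{C}
C_{y,w}h(r)=\int f(a)h(r+a-y+w)\1_{\{r<y\leq r+a\}}\dd a.
\end{equation}
Note that $C_{y,\infty}=0$. We interpret $xf(x)$ as $0$ for $x=-\infty$.

\begin{lemma}\label{trace}
(a) The map $(y,w)\mapsto C_{y,w}$ is bounded and continuous on $[0,\infty)^2$ in the trace norm, and $\tr C_{y,w}=(y-w)f(y-w)$.

\noindent (b) Suppose that $K\neq L^2$, and write $K^\perp=ZL^2$ by the Beurling--Lax theorem. Then, for $N,t>0$,
\[
\me\tr\big(Z^\ast U_N^\ast C_{M(t),W(t)}Z\big)=\me\,(X(t)-N)f(X(t)-N).
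\]
\end{lemma}
\begin{proof}
(a) Let $\mathcal H$ be the trace class operator on $L^2$ with kernel $f(r+s)$, and let $O_yh(r):=h(y-r)$. Then $C_{y,w}=O_y\mathcal HU_w^\ast$. Since $O_y$ and $U_w$ are strongly continuous families of contractions, boundedness and continuity follow. The kernel of $C_{y,w}$ is $f(s-r+y-w)\1_{\{r<y,\,s\geq w\}}$, which gives the trace.

(b) The operator $Z$ is an isometry commuting with all $U_a$. Hence $Z^\ast$ commutes with $F$, and $Z^\ast[F,Z]=0$. In other words, the range of $[F,Z]$ lies in $\ker Z^\ast=K$. By Lemma \ref{K},
\begin{equation}\label{vanish}
Z^\ast U_N^\ast Q_t[F,Z]=0.
\end{equation}
Let $\Pi$ be the projection of $L^2(\mr)$ onto $L^2$, and $\widetilde F$ the operator on $L^2(\mr)$ with kernel $f(s-r)$. Since $\widetilde F$ and $\widetilde Z$ commute, $[F,Z]=\Pi\widetilde Z(I-\Pi)\widetilde F\Pi$. Here $(I-\Pi)\widetilde F\Pi$ is $\mathcal H$ up to a reflection, so $[F,Z]$ is of trace class.

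Let $V:=U_yU_w^\ast$ with finite $y,w$, and let $x:=y-w$. Denote by $\Pi_v$ multiplication by $\1_{[0,v]}$. As $U_vU_v^\ast=I-\Pi_v$, we have $V=V_0-V_1$, where
\[
V_0:=U_{x^+}U_{x^-}^\ast,\qquad V_1:=U_{x^+}\Pi_{y\wedge w}U_{x^-}^\ast=\Pi_yV_1\Pi_w.
\]
The operator $V_0$ is a single shift, so $Z^\ast V_0Z=V_0$. The operators $F\Pi_y$ and $\Pi_wF$ are of trace class. Hence so are
\[
F(Z^\ast V_1Z)=Z^\ast(F\Pi_y)V_1Z\quad\text{and}\quad(Z^\ast V_1Z)F=Z^\ast V_1(\Pi_wF)Z-Z^\ast V_1[F,Z],
\]
and these two have equal traces. By (a), $\tr[F,Z^\ast VZ]=\tr[F,V_0]=xf(x)$. Expanding the commutator, we obtain
\[
\tr(Z^\ast[F,V]Z)+\tr(Z^\ast V[F,Z])=xf(x).
\]
Apply this to $V=U_N^\ast U_{M(t)}U^\ast_{W(t)}$, which is either zero or of the above form with $x=X(t)-N$, and take expectations. The second term disappears by \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Lemma \ref{K}, it suffices to derive a contradiction from $K\neq L^2$.

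\smallskip
\noindent{\sc Case (A)}. Let $0\neq m\in K^\perp$ and let $\varphi$ be continuous with compact support in $(N,\infty)$. The function $r\mapsto\me\varphi(M(t)-r)$ belongs to $K$. Lemma \ref{small} with $g(x,y)=\int m(r)\varphi(y-r)\dd r$ gives $\int g\dd\nu=0$. Since $\varphi$ is arbitrary,
\[
0=\Gamma(\alpha+1)\int_0^\infty\frac{m(r)}{(r+a)^{\alpha+1}}\dd r=\int_0^\infty e^{-au}u^\alpha\widehat m(u)\dd u,\quad a>N.
\]
Uniqueness for Laplace transforms yields $m=0$, a contradiction.

\smallskip
\noindent{\sc Case (B)}. Put $\phi(u):=\me e^{uX(1)}$ for $u>0$. We only use that $\mmp\{X(1)>0\}>0$ and that $\phi$ is finite somewhere; the latter follows from (B) by Theorem 25.17 in \cite{Sato}. Let $0\neq m\in K^\perp$. We shall find $h\in K$ for which an exponential moment of $Q_kh$ is both bounded and unbounded in $k$.

Choose $\theta_0>0$ with $\phi(\theta_0)<\infty$ and $\phi(u)\in(1,\infty]$ for all $u>\theta_0$. If the set $\{\phi\leq1\}$ is nonempty, its largest point will do; otherwise take any point where $\phi$ is finite. Next choose $\theta_1>\theta_0$ such that $\widehat m$ has no zeros in $(\theta_0,\theta_1]$, and then $L>0$ such that
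\[
\phi_L:=\me\big[e^{\theta_1X(1)};\,|X(1)|\vee M(1)\leq L\big]>1.
\]
Finally, choose $t\in\mn$ and $f$ such that $\me(X(t)-L)f(X(t)-L)>0$.

{\it Step 1: a nonnegative eigenfunction in $K$.} The operator
\[
A:=[F,Q_t]U_L^\ast=\me\,C_{M(t),W(t)+L}
\]
leaves $K$ invariant and preserves positivity by \eqref{C}. By Lemma \ref{trace}(a) it is of trace class with positive trace, so its spectral radius $\varrho$ is positive. Let $m_0\geq0$ be an eigenfunction of $A^\ast$ with eigenvalue $\varrho$. The function
\[
h_0(r):=\sum_{k\geq1}2^{-k}\me[e^{r-M(k)};M(k)>r]
\]
is bounded, integrable and strictly positive, and it belongs to $K$. For $z>\varrho$ the Neumann series shows that $(z-A)^{-1}h_0$ is a nonnegative element of $K$. Its inner product with $m_0$ equals $(z-\varrho)^{-1}\int m_0h_0$. Hence $(z-A)^{-1}h_0$ has a pole at $\varrho$. Its leading Laurent coefficient $h$ satisfies
\[
0\neq h\in K,\qquad h\geq0,\qquad Ah=\varrho h.
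\]
In particular $U_L^\ast h\neq0$, that is, $\int_L^\infty h>0$.

{\it Step 2: $I_h(\theta_0)<\infty$.} By \eqref{C},
\begin{equation}\label{eigen}
\varrho h(r)=\me\int f(a)h(r+a+L-X(t))\1_{\{r<M(t)\leq r+a\}}\dd a.
\end{equation}
With the bounded weight $\omega(r):=e^{\theta_0(r\wedge R)}$, Minkowski's inequality gives
\[
\varrho\|h\omega\1_{(R_0,\infty)}\|\leq\|h\omega\|\;\me\big[e^{\theta_0X(t)^+};M(t)>R_0\big]\int f.
\]
For $R_0$ large, independent of $R$, the right-hand side is at most $\varrho\|h\omega\|/2$. Thus $\|h\omega\|\leq2e^{\theta_0R_0}\|h\|$, and letting $R\to\infty$ shows that $e^{\theta_0r}h(r)$ is square integrable. Applying the Cauchy--Schwarz inequality to the integral in \eqref{eigen}, we get
\[
e^{\theta_0r}h(r)\leq{\rm const}\cdot\me\big[e^{\theta_0X(t)};M(t)-a_0\leq r<M(t)\big],
\]
which is integrable in $r$.

{\it Step 3: an upper bound.} Let $g_k:=Q_kh$ for $k\in\mn$. Then $0\leq g_k\in K$, $\|g_k\|\leq\|h\|$ and
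\begin{equation}\label{Ik}
I_{g_k}(u)=\me\Big[e^{uX(k)}\int_{W(k)}^\infty e^{ur}h(r)\dd r\Big],\quad u>0.
\end{equation}
In particular, $I_{g_k}(\theta_0)<\infty$. By \eqref{cont}, $J_{g_k}/\widehat m$ is a meromorphic continuation of $I_{g_k}$ to the right half-plane. It has no pole at $\theta_0$, being bounded as $u\uparrow\theta_0$, and no pole in $(\theta_0,\theta_1]$. By Landau's theorem the abscissa of convergence of $I_{g_k}$ exceeds $\theta_1$. Hence
\begin{equation}\label{upper}
I_{g_k}(\theta_1)\leq\frac{\|m\|\,\|h\|}{\theta_1|\widehat m(\theta_1)|}\quad\text{for all }k.
\end{equation}

{\it Step 4: a lower bound.} Cut time into unit intervals. They carry independent copies $(X^{(j)},M^{(j)})$ of $(X(1),M(1))$, and $M(k)=\max_{j\leq k}(X(j-1)+M^{(j)})$. Let $\widetilde\mmp$ be the law under which these pairs are i.i.d.\ with density $\phi_L^{-1}e^{\theta_1x}\1_{\{|x|\vee y\leq L\}}$ relative to their original law. The convex function
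\[
u\mapsto\log\me[e^{uX(1)};|X(1)|\vee M(1)\leq L]
\]
is nonpositive at $0$ and positive at $\theta_1$. So $X^{(1)}$ has positive mean under $\widetilde\mmp$, and $p:=\widetilde\mmp\{X(j)\geq0\text{ for all }j\in\mn\}>0$. If $X^{(j)}+\ldots+X^{(k)}\geq0$ and $M^{(j)}\leq L$ for all $j\leq k$, then $W(k)\leq L$. Reversing the order of the steps gives $\widetilde\mmp\{W(k)\leq L\}\geq p$. By \eqref{Ik},
\[
I_{g_k}(\theta_1)\geq p\,\phi_L^k\int_L^\infty h\to\infty,\quad k\to\infty,
\]
which contradicts \eqref{upper}.

\smallskip
\noindent{\sc Case (C)}. We show that $\phi$ is finite somewhere, after which Case (B) applies. This is clear if $\nu\{x>N\}=0$. Otherwise choose $f$ with $\int(x-N)f(x-N)\dd\nu>0$ and consider the trace class operator
\[
A:=\int_{E'}U_N^\ast C_{y,y-x}\dd\nu,\qquad E':=\{x>-\infty,\ y>N\}.
\]
By \eqref{C}, $U_N^\ast C_{y,w}=0$ for $y\leq N$. Lemmas \ref{small} and \ref{trace}(a) therefore show that $t^{-1}U_N^\ast[F,Q_t]\to A$ in the weak operator topology as $t\to0+$. Hence $AK\subset K$ and $A^\ast K^\perp\subset K^\perp$. Dividing the identity in Lemma \ref{trace}(b) by $t$ and using Lemma \ref{small} on both sides, we get
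\[
\tr(Z^\ast AZ)=\int(x-N)f(x-N)\dd\nu>0.
\]
The operator $Z^\ast A^\ast Z$ is unitarily equivalent to the restriction of $A^\ast$ to $K^\perp$. By Lidskii's theorem there are $0\neq m\in K^\perp$ and $\lambda\neq0$ with $A^\ast m=\lambda m$.

From \eqref{C} we obtain
\[
|\lambda m(s)|\leq\int_{E'}\int f(a)\,|\Pi_ym|(s+x-N-a)\dd a\dd\nu.
\]
Put $\omega(r):=\exp(\theta\sqrt{r\wedge R})$. Subadditivity of the square root and Minkowski's inequality give
\[
\|m\omega\|\leq{\rm const}\int_{E'}e^{\theta\sqrt{x^-}}\,\|\Pi_y(m\omega)\|\dd\nu,
\]
with a constant independent of $R$. By (C), for large $R_0$ the set $\{y>R_0\}$ contributes at most $\|m\omega\|/2$ to the right-hand side. The contribution of $\{y\leq R_0\}$ is bounded uniformly in $R$. Letting $R\to\infty$ and using the Cauchy--Schwarz inequality, we find that $\int e^{\theta\sqrt r/2}|m(r)|\dd r<\infty$.

Now we follow Hardy's argument. The function $z\mapsto\int m(r)\cos(z\sqrt r)\dd r$ is analytic in the strip $|{\rm Im}\,z|<\theta/2$. It is not identically zero, by uniqueness for cosine transforms. Hence some moment $\int r^km(r)\dd r$, $k\geq0$, is nonzero. For the least such $k$, the ratio $\widehat m(z)/z^k$ has a finite nonzero limit as $z\to0$ with ${\rm Re}\,z\geq0$.

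Take $g(r):=\me[e^{r-M(1)};M(1)>r]$, a nonnegative integrable element of $K$. Consider the function equal to $I_g$ for ${\rm Re}\,z\leq0$ and to $J_g/\widehat m$ for ${\rm Re}\,z\geq0$. By \eqref{cont} it is well defined and continuous in a punctured disc around $0$, and so analytic there by Morera's theorem. It is $O(|z|^{-k})$, and it is bounded in the left half-plane. Its singularity at $0$ is therefore removable. By Landau's theorem, for some $u>0$,
\[
\me\big[e^{uM(1)}-e^{-M(1)}\big]=(1+u)I_g(u)<\infty.
\]
Since $X(1)\leq M(1)$, we conclude that $\phi(u)<\infty$.
\end{proof}

\section{Proofs of Theorems \ref{counter} and \ref{perp}}

The idea behind Theorem \ref{counter} is to arrange that the maximum sees the variable $w=y-x$ only through a sparse family of exponentials. Fix $\beta\in(0,1)$ and put
\[
\lambda_j:=j^{-1/\beta},\qquad e_j(r):=e^{-\lambda_jr},\qquad\|s\|_\ast:=\int_0^\infty e^{w^{\beta/2}}|s(w)|\dd w.
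\]

\begin{lemma}\label{biorth}
There are real functions $s_j$ on $[0,\infty)$ and a constant $C$ such that $\int s_je_l=\1_{\{j=l\}}$, $\int s_j=0$ and $\|s_j\|_\ast\leq e^{Cj}$ for all $j,l\in\mn$.
\end{lemma}
\begin{proof}
Fix $\vartheta\in(\pi/2,\pi)$ with $\beta\vartheta<\pi/2$. Put $\kappa:=(\pi+1)/\cos(\beta\vartheta)$ and
\[
H(z):=\frac{\exp(-\kappa z^{-\beta})}{(1+z)^2},\qquad H_j(z):=\frac{\sin\pi(z^{-\beta}-j)}{\pi(z^{-\beta}-j)}\cdot\frac{H(z)}{H(\lambda_j)}.
\]
Then $H_j(\lambda_l)=\1_{\{j=l\}}$. Since $|\sin(\pi u)/(\pi u)|\leq e^{\pi|{\rm Im}\,u|}$, in the sector $|\arg z|\leq\vartheta$ we have
\[
|H_j(z)|\leq C_1e^{\kappa j}(1+|z|)^{-2}\exp(-|z|^{-\beta}).
\]
By the Paley--Wiener theorem $H_j$ is the Laplace transform of the real function $s_j(w):=(2\pi{\rm i})^{-1}\int_{{\rm i}\mr}e^{zw}H_j(z)\dd z$, $w\geq0$. Moving the contour to the rays $\arg z=\pm\vartheta$ gives
\[
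|s_j(w)|\leq C_2e^{\kappa j}\sup_{u>0}\exp(-u^{-\beta}-uw|\cos\vartheta|)\leq C_2e^{\kappa j}\exp(-C_3w^{\beta/(1+\beta)})
\]
with $C_3>0$. As $\beta/(1+\beta)>\beta/2$, the bound on $\|s_j\|_\ast$ follows. Finally, $\int s_j=H_j(0+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
{\sc Choice of parameters}. Put $q:=3/(1-\beta)$, $d_j:=j^{q-3/2}$ and $\Delta_j:=\lambda_j-\lambda_{j+1}$. Note that $d_j/j\to\infty$, $\Delta_j\sim\lambda_j/(\beta j)$ and $\Delta_{j-1}/\Delta_j=1+O(1/j)$. For $j\geq2$ define
\begin{gather*}
u_j:=\exp(-(j-1)^q+3d_j),\qquad v_j:=\exp(-(j+1)^q-d_j),\\
R_j:=4d_j/\Delta_{j-1},\qquad Y_j:=((j+1)^q-j^q+d_j)/\Delta_j.
\end{gather*}
The translate $\widetilde s_j(w):=e^{\lambda_jR_j}s_j(w-R_j)$ has the same integrals as $s_j$ against $1$ and against every $e_l$, whatever the value of $R_j$. Put
\[
\psi_j:=u_{j+1}|\widetilde s_{j+1}|+v_{j-1}|s_{j-1}|,\qquad c_j:=\int e_j\psi_j.
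\]
Since $\int e_j|\widetilde s_{j+1}|\leq\exp(-\Delta_jR_{j+1}+C(j+1))$, for large $j$ we have
\[
c_j\leq e^{-j^q}\big(e^{-d_{j+1}+C(j+1)}+e^{-d_{j-1}+C(j-1)}\big)\leq e^{-j^q}/2.
\]
Also, $\Delta_{j-1}Y_j=j^q-(j-1)^q+d_j+O(j^{q-2})$. Hence there is $J\geq3$ such that, for all $j>J$,
\begin{equation}\label{dom}
2c_je^{\Delta_{j-1}Y_j}\leq u_j\qquad\text{and}\qquad2c_je^{-\Delta_jY_j}\leq v_j.
\end{equation}
Now redefine $v_{J-1}:=0$ and $Y_J:=0$, and increase $R_{J+1}$ until $2c_J\leq v_J$. This leaves $c_j$ unchanged for $j>J$ and makes the second inequality in \eqref{dom} true for $j=J$ as well.

\smallskip
\noindent{\sc Construction of the measures}. For $y,w\geq0$ put
\[
p_0(y,w):=\sum_{j\geq J}e_j(y)\psi_j(w)=\sum_{j>J}u_je_{j-1}(y)|\widetilde s_j(w)|+\sum_{j\geq J}v_je_{j+1}(y)|s_j(w)|.
\]
We have $\|\widetilde s_j\|_\ast\leq\exp(\lambda_jR_j+R_j^{\beta/2}+Cj)$, where $\lambda_jR_j=O(j^{q-1/2})$ and $R_j^{\beta/2}=O(j^{(q+1)/2})$. Thus $\|\psi_j\|_\ast\leq\exp(-j^q+o(j^q))$. Further, $\int_0^\infty e^{y^\beta}e_j(y)\dd y\leq\exp(O(j^{1/(1-\beta)}))$. Therefore
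\begin{equation}\label{p0}
\iint\exp(y^\beta+w^{\beta/2})\,p_0(y,w)\dd y\dd w<\infty.
\end{equation}
Define
\[
p(y,w):=p_0(y,w)-\sum_{j\geq J}c_je_j(y)\big(\widetilde s_j(w)\1_{\{y<Y_j\}}+s_j(w)\1_{\{y\geq Y_j\}}\big).
\]
By \eqref{dom}, $2c_je_j(y)\leq u_je_{j-1}(y)$ for $y<Y_j$, and $2c_je_j(y)\leq v_je_{j+1}(y)$ for $y\geq Y_j$. Hence $p_0/2\leq p\leq3p_0/2$. The subtracted sum removes exactly the diagonal terms: for $l\geq J$,
\begin{equation}\label{offdiag}
\int p(y,w)e_l(w)\dd w=\sum_{j\geq J,\,j\neq l}e_j(y)\int e_l\psi_j,\qquad\int p(y,w)\dd w=\sum_{j\geq J}e_j(y)\int\psi_j.
\end{equation}
For small $\varepsilon>0$ the function
\[
p'(y,w):=p(y,w)+\varepsilon\1_{[0,1]}(y)\big(\widetilde s_{J+1}(w)-s_{J+1}(w)\big)
\]
lies between $p_0/4$ and $2p_0$, and it also satisfies \eqref{offdiag}. In particular, $p$ and $p'$ have the same total mass $\gamma$.

Let $\nu$ and $\nu'$ be the images of the densities $p/\gamma$ and $p'/\gamma$ under $(y,w)\mapsto(y-w,y)$. Since $x^-\leq w$, \eqref{p0} gives \eqref{mom}. Both first marginals are unbounded from above, because $p_0(y,w)\geq v_Je_{J+1}(y)|s_J(w)|$. The function $\widetilde s_{J+1}-s_{J+1}$ is not zero, for otherwise $s_{J+1}$ would vanish on $[0,kR_{J+1}]$ for every $k$. The densities of the two first marginals thus differ by the convolution of $\1_{[0,1]}$ with a nonzero integrable function, and this convolution is nonzero.

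\smallskip
\noindent{\sc Equality of the laws}. For bounded $h$ and $r\geq0$ put $Qh(r):=\int_{\{y\leq r\}}h(r-x)\dd\nu$, and define $Q'$ from $\nu'$ in the same way. Let $K_0$ be the uniform closure of the linear span of $1$ and the $e_l$, $l\geq J$. It is invariant under all $U_a^\ast$. By \eqref{offdiag},
\[
\gamma Qe_l=\sum_{j\geq J,\,j\neq l}\frac{e_j-e_l}{\lambda_l-\lambda_j}\int e_l\psi_j,\qquad\gamma Q1=\sum_{j\geq J}\frac{1-e_j}{\lambda_j}\int\psi_j.
\]
(A diagonal term would have produced the function $re_l(r)$ here.) Both series converge uniformly, their $j$th terms being bounded by $\lambda_j^{-1}\int\psi_j$. The same formulae hold for $Q'$. Hence $Q$ and $Q'$ map $K_0$ into itself and coincide on it.

Let $(x_i,y_i)$ be i.i.d.\ with law $\nu$, and put $\mu_0:=0$ and $\mu_k:=\max_{i\leq k}(x_1+\ldots+x_{i-1}+y_i)$. Conditioning on the first step and using induction, we obtain, for $0\leq r_1\leq\ldots\leq r_k$,
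\[
\mmp\{\mu_1\leq r_1,\ldots,\mu_k\leq r_k\}=\big(QU^\ast_{r_2-r_1}Q\cdots U^\ast_{r_k-r_{k-1}}Q1\big)(r_1).
\]
The law of $(\mu_k)$ is therefore the same for $\nu$ and $\nu'$. For either triplet the maximum process is this sequence evaluated at an independent Poisson process of rate one. So the two maximum processes have the same law.

Finally, let $(\xi_n,\eta_n)$ have the law $(1-n^{-1})\delta_{(0,0)}+n^{-1}\nu$ for even $n$, and the same law with $\nu'$ in place of $\nu$ for odd $n$. Condition \eqref{J1} holds because $\eta_n\geq\xi_n$. By Theorem \ref{main}, $M_n$ converges in the $J_1$-topology. However, $S_{n,n}$ has different compound Poisson limits along even and odd $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perp}]
We argue as in \cite{IPS}. On $[0,T]$ the process in question lies between $M_n$ and $M_n+a(n)^{-1}\log(nT+1)$. The difference tends to zero locally uniformly, so the two sequences have the same limits in both topologies.
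\end{proof}

\end{document}
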